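\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\K{\mathbb{K}}
\def\cF{\mathcal{F}}

\title{The Niemeier lattices associated to degenerations of I-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degeneration of I-surfaces whose monodromy weight filtration has $\operatorname{rank}W_1=4$ determines a Niemeier lattice $W_2/W_1$. We prove, with no hypothesis on the limit surface, that exactly nine of the $24$ Niemeier lattices arise in this way. The Leech lattice is not among them, which answers a question of Friedman and Griffiths. This determines all integral weight filtrations of degenerations of I-surfaces. We also show that the period map for I-surfaces contracts a curve, so that the global Torelli theorem is false.
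\end{abstract}

\maketitle

\section*{Introduction}

By an \textsl{I-surface} we mean a smooth minimal surface of general type with $K^2=1$ and $p_g=2$. Its primitive cohomology $L$ is the even unimodular lattice of signature $(4,28)$, and the period domain is not Hermitian symmetric. Friedman and Griffiths \cite{FG} propose to approach the Torelli problem through degenerations of type $\lozenge_{0,2}$, those for which $W_1\subseteq L$ has rank $4$. The basic discrete invariant of such a degeneration is the lattice $\Lambda=W_2/W_1$. It is negative definite, even and unimodular of rank $24$, so it is one of the $24$ Niemeier lattices and is determined by its root system $R(\Lambda)$.

For Gorenstein limits with simple elliptic singularities, they find the root systems $E_8^3$ and $D_{10}E_7^2$. They ask which others occur, and single out the Leech lattice \cite[\S1.4]{FG}. The question belongs to the last step of their program, properness of the extended period map, which requires control of every degeneration. The obstacle is the KSBA boundary. Its Gorenstein and $2$-Gorenstein parts are known \cite{FPR}, \cite{CFPR2}, as are a number of further divisors, for example those of \cite{GPSZ}, but higher index is not covered by these classifications. The examples of \cite{CFPR} realize all Hodge types without determining the lattices.

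We answer the question completely, without classifying stable surfaces.

\begin{thmA}
For a Niemeier lattice $\Lambda$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\Lambda\cong W_2/W_1$ for some degeneration of I-surfaces of type $\lozenge_{0,2}$.
\item[\rm(ii)] $R(\Lambda)$ contains $A_{12}$, $D_9$ or $E_7$.
\item[\rm(iii)] $R(\Lambda)$ is one of
$$E_8^3,\quad D_{16}E_8,\quad D_{24},\quad A_{24},\quad D_{12}^2,\quad A_{17}E_7,\quad D_{10}E_7^2,\quad A_{15}D_9,\quad A_{12}^2 .$$
\end{enumerate}
\end{thmA}

Thus the period map misses $15$ of the $24$ cusps that the arithmetic allows, including the Leech cusp. For the other Hodge types the weight filtration is unique up to isometry, so there are exactly fourteen weight filtrations in all (Corollary~\ref{fourteen}). The corresponding classical result is the list of four Type II cusps for $K3$ surfaces of degree two \cite{Shah}, \cite{Fr}. There every cusp occurs, because the period map is dominant. Here the period map has $28$-dimensional image in a $57$-dimensional domain, and the restriction on $\Lambda$ is geometric.

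Our second result is much easier. It shows that a Torelli theorem for I-surfaces must exclude some surfaces.

\begin{thmB}
For $\lambda\ne0,1$, let $X_\lambda$ be the minimal resolution of
$$w^2=z^5+x^3y^3(x-y)^3(x-\lambda y)\qquad\text{in }\Pee(1,1,2,5).$$
The $X_\lambda$ are I-surfaces, and each is isomorphic to only finitely many others. Their polarized integral Hodge structures are all isomorphic.
\end{thmB}

Kloosterman \cite{Kl} found elliptic surfaces with the same behavior. Theorem B does not conflict with generic Torelli statements such as those of \cite{PZ} and \cite{FG}.

To prove Theorem A, we view a degeneration as a quintic polynomial in $z$ over the Berkovich line with coordinate $y$. The $2$-forms concentrate on long necks, and tori in these necks span $W_1$. Near a neck we find either the Milnor fiber of a simple elliptic singularity or a conic bundle, and roots of $\Lambda$ come from the singular conics. A convex function built from the invariants of the binary sextic forces the conic bundle to have many singular fibers. Locating the necks by maximizing the norm of a form is the idea of the essential skeleton of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{MN}. Piecewise linear functions of a similar kind were used for elliptic $K3$ surfaces by Odaka \cite{Od}.

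The paper is organized in the following way. Section 1 collects facts on degenerations and conic bundles. Section 2 studies the roots of the quintic over the Berkovich line. Section 3 relates necks to the weight filtration. Section 4 proves that (i) implies (ii) in Theorem A, and Section 5 constructs the nine lattices. Section 6 proves Theorem B and lists some problems.

\section{Preliminaries}

\subsection{Degenerations}
Let $\cF$ be the space of forms of degree $10$ in variables $x,y,z$ of weights $1,1,2$. The canonical models of I-surfaces are the hypersurfaces $w^2=F$, where $F\in\cF$ involves $z^5$ and the curve $F=0$ has at worst simple singularities (see \cite{FPR}). We usually set $x=1$. The canonical curves are then given by $y=\text{const}$, and $\omega=dy\wedge dz/w$ and $y\omega$ form a basis of $H^{2,0}$. For topological purposes we identify the minimal resolution of such a hypersurface with a nearby smoothing.

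A \textsl{degeneration} is a projective family over a disc whose fibers $X_t$, $t\neq0$, are I-surfaces. Base change does not affect the weight filtration. So a degeneration is given by a form $F=F_t$ with coefficients in the field $\K$ of convergent Puiseux series. We write $\|\cdot\|$ for the $t$-adic absolute value, and let $t\to0$ through positive real values.

The type is $\lozenge_{i,j}$ if the limiting mixed Hodge structure has $h^{0,0}=i$ and $h^{1,0}=j$. Here $i+j\le2$. The primitive isotropic sublattices $W_0\subseteq W_1\subseteq L$ have ranks $i$ and $i+2j$, and $W_2=W_1^\perp$, $W_3=W_0^\perp$. We use two standard facts.
\begin{enumerate}
\item[(H1)] The square of the Hodge norm of a flat class in $W_n-W_{n-1}$ has the order of magnitude of $|\log t|^{n-2}$ \cite[Theorem 6.6$'$]{Sch}.
\item[(H2)] In type $\lozenge_{0,2}$, every component of the central fiber of a semistable model has $p_g=0$. This follows from the Clemens--Schmid sequence \cite{Cl}.
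\end{enumerate}

Call a Niemeier lattice \textsl{large} if its root system contains $A_{12}$, $D_9$ or $E_7$. By Niemeier's list \cite{Nie}, the large lattices are those in Theorem A(iii).

\subsection{Conic bundles}\label{conic}
Suppose that $F_t\to G^2H$ uniformly near a compact bordered piece $\Omega$ of a smooth curve $G=0$ in the $(y,z)$-plane. Suppose that $H|\Omega$ has only simple zeros, all interior; we call these \textsl{pinch points}. Away from them, the Morse lemma with parameters writes $X_t$ near $\Omega$ as
$$w^2=Hg^2+V(u).$$
Here $u$ is a coordinate on $\Omega$, $g$ is a transverse coordinate, and $V$ is the critical value of $F_t$ in the transverse direction. We use the $z$-direction, except near the ramification points of $y|\Omega$. Winding numbers of $V$ do not depend on this choice.

This is a conic bundle whose singular fibers lie over the zeros of $V$. After a small perturbation these zeros are simple. The monodromy of the vanishing cycle is that of $\sqrt H$. We shall also join several such conic bundles along annuli.

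\begin{lemma}\label{spheres}
{\rm(i)} A conic bundle over a connected base with $n$ singular fibers carries a root system $A_{n-1}$. If $\sqrt H$ has nontrivial monodromy, it carries $D_n$.

\smallskip\noindent
{\rm(ii)} Suppose that $V$ has winding number $n$ along $\partial\Omega$ and that there are $p$ pinch points. After a deformation near the pinch points which preserves the diffeomorphism type, there are at least $n+p$ singular fibers.
\end{lemma}

\begin{proof}
(i) Over an arc joining two zeros of $V$, the vanishing cycles sweep out a sphere of square $-2$, the matching sphere of Donaldson and Seidel. A common endpoint of two arcs contributes $\pm1$ to the intersection number. An interior crossing contributes $0$, since the spheres meet along a circle that can be pushed off. So a string of $n-1$ arcs gives $A_{n-1}$. Take a second arc between the first two zeros, forming with the first arc a loop of nontrivial monodromy. Its sphere is orthogonal to the first sphere and completes $D_n$.

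(ii) In a small bidisc around a pinch point write $F_t=g^2H_t+2gB(u)+C(u)$, where $H_t(u,0)\to u$ and $B,C\to0$. On a small circle $|u|=\varepsilon$ we have $V\approx vu^\nu$ for some constant $v=v(t)$. It suffices to produce $\nu+1$ singular fibers inside the circle, so we may assume that $\nu\ge0$.

Add $\lambda u^\nu$ to $F_t$, where $\lambda/v$ is real and increases from $0$ until $|\lambda|$ has a fixed small size. This does not move the critical point in $g$, so $V$ acquires no zero on the circle. The new term dominates $B$ and $C$. We can therefore deform $C$ to $0$ and $B$ to a constant $b$ with $b^2=\lambda(\varepsilon/2)^{\nu+1}$, still without zeros on the circle. Throughout, the branch curve is smooth along the boundary of the bidisc and transverse to it, so the diffeomorphism type is unchanged. At the end $V\approx\lambda u^\nu-b^2/u$, which has $\nu+1$ zeros near $|u|=\varepsilon/2$.
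\end{proof}

\subsection{A double ruling}

\begin{lemma}\label{ruling}
Let $P(z)$ be a quartic with distinct roots. For every I-surface whose equation is sufficiently close to $y^2P(z)$, the part over $|y|\le1$ carries a root system $D_9$.
\end{lemma}

\begin{proof}
For such equations the fibers over $|y|=1$ are smooth. The smooth members of a ball in $\cF$ form a connected set, so the parts in question are all diffeomorphic. It therefore suffices to find a nearby equation with a $D_9$ singularity over $|y|<1$. Assume that $P(0)=0$. Choose $B$ of degree at most $3$ with $B^2\equiv z^9 \bmod P$, and put $C=(B^2-z^9)/P$. Then $C$ has degree $5$, $B(0)=0$, and
$$y^2P+2\varepsilon yB+\varepsilon^2C=P\cdot(y+\varepsilon B/P)^2-\varepsilon^2z^9/P .$$
This has a $D_9$ singularity with $z=0$ and $y=O(\varepsilon)$.
\end{proof}

\section{The roots of $F$ over the Berkovich line}

\subsection{Slopes and models}
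A \textsl{point} $\xi$ will be a closed disc in $\K$ with radius in $\|\K^*\|$. It defines a Gauss norm on $\K(y)$, which we extend to the algebraic closure. The points lie in a tree, the Berkovich line \cite{BR}. A linear change of $(x,y)$ makes $\xi$ the unit disc, and the directions at $\xi$ are then the points of $\Pee^1(\Cee)$.

An \textsl{edge} is an oriented open segment, short enough that all norms under discussion are monomials in the radius. We always choose $y$ so that $\infty$ lies ahead of the edge, and the \textsl{slope} of a norm is the exponent of this monomial. In $X_t$, an edge corresponds to an annulus $t^\beta<|y|<t^{\beta'}$, on which the functions in question are asymptotic to monomials. For a quantity of degree $d$ in $(x,y)$, reversing the edge changes the slope $n$ to $d-n$. The \textsl{order} in a direction at $\xi$ is the slope on the edge which enters $\xi$ from that direction. For the norm of a function it is the order of vanishing of the reduction.

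Take $F$ monic in $z$; its five roots are distinct. At $\xi$, let $r$ be the least diameter of a set of three roots, and let $D$ be the disc of radius $r$ which contains them. It is unique, because any two such sets meet. Let $k\in\{3,4,5\}$ be the number of roots in $D$, let $\|F\|_D$ be the Gauss norm on $D$, and put
$$M=\|F\|_D/r^2,\qquad A=\|F\|_D/r^3 .$$
These have degrees $6$ and $4$. We denote the slopes of $M,A,r$ by $\mu,a,s$, so that $\mu=a+s$. The number $M$ is the minimum of $\|F\|_{D'}/(\text{radius }D')^2$ over all discs $D'$. In a direction which contains no zero of the discriminant of $F$, all orders vanish. So everything takes place on a finite subtree.

The mean of the roots in $D$ lies in the completion of $\K(y)$, so $D$ has a center in $\K(y)$. Translate and rescale so that $\xi$ and $D$ are unit discs and $\|F\|_D=1$. We call this a \textsl{model} at $\xi$. In it $F_t\to F_0\in\Cee(y)[z]$, where $F_0$ has degree $k$ in $z$ and has no triple root. If the center is a polynomial then so is $F_0$. If the center is a polynomial of degree at most $2$, then $F_0\in\cF$.

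\subsection{Convexity}

\begin{lemma}\label{convex}
{\rm(i)} We have $0\le a\le4$, and $a$ is nondecreasing along oriented paths.

\smallskip\noindent
{\rm(ii)} The points at which $A$ has order $2$ in two directions form an open segment $S$, possibly empty. Either $k=3$ on all of $S$, or $k\geq4$ on all of $S$.
\end{lemma}

\begin{proof}
View $F$ as a binary sextic with a root at $z=\infty$. Its invariants $I_d$, $d=2,4,6,10$, are forms of degree $4d$ in $(x,y)$. They vanish simultaneously exactly when the sextic has a root of multiplicity at least $4$ \cite{Ig}. The sextic $F_0$ has no such root, and $z\mapsto c+bz$ multiplies $I_d$ by $b^{3d}$. Hence
$$A=\max_d\|I_d\|^{1/d}.$$
This gives (i), and shows that the orders of $A$ at any point have sum at most $4$. So $S$ is a segment.

Put $S$ on the axis from $0$ to $\infty$ and scale so that $A=\|y\|^2$ on $S$. The Laurent polynomials $I_d/y^{2d}$ have norm at most $1$ on this open segment. Their reductions at every point of $S$ are therefore their constant terms. Finally, $k=3$ exactly when the sextic $F_0$ has a triple root, that is, when it has the same invariants as $z^3$.
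\end{proof}

\begin{lemma}\label{center}
{\rm(i)} If $k\ge4$, or if $A$ has order at most $2$ in all directions, then $D$ has a polynomial center of degree at most $2$. If $A$ has order at most $2$ in all finite directions, then $D$ has a polynomial center.

\smallskip\noindent
{\rm(ii)} Suppose that $k=3$ on $S$. On each compact subsegment of $S$, the discs $D$ have a common polynomial center of degree at most $2$. The functions $\log r$ and $\log M$ are convex on $S$.
\end{lemma}

\begin{proof}
(i) Let $c$ be a rational center. Work over a discretely valued subfield, and suppose that no polynomial of the required kind is a center. Let $c_0$ be one closest to $c$, at distance $\|b\|>r$. The reduction $\bar c$ of $(c-c_0)/b$ has a pole at some $y_0$. In the first assertion we regard $\bar c$ as a section of $\mathcal O(2)$; in the second, $y_0$ is finite.

The reduction $F'$ of $F(y,c_0+bz)$ is a polynomial with $\bar c$ as a root of multiplicity at least $3$. By Gauss's lemma, its leading coefficient vanishes to order at least $3$ at $y_0$. If $\deg_zF'=5$, this coefficient is constant. If $\deg_zF'=4$, it is the reduction of the difference between the fifth root and the others. This is a quadratic form, because on the smallest disc containing all the roots $F$ reduces to a monic element $(z-\varphi)^4(z+4\varphi)$ of $\cF$. Hence $\deg_zF'=k=3$. Then $A$ is the norm of the leading coefficient, and has order at least $3$ at $y_0$. This is a contradiction.

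(ii) By (i), at each point of $S$ there is a model with $F_0=y^2z^3+\cdots\in\cF$. By Weierstrass preparation in these models, the three roots in $D$ form a cubic factor of $F$ over the whole annulus. Their mean is a Laurent series $\sum b_jy^j$. At each point of $S$ it lies within $r$ of some polynomial of degree at most $2$, and hence within $r$ of $b_0+b_1y+b_2y^2$. Take this as the origin of $z$, approximating the $b_j$ in $\K$, and write $F=\sum F_{(j)}z^j$. Then $r=\max_{j<3}(\|F_{(j)}\|/A)^{1/(3-j)}$. Since $A$ is a monomial, $\log r$ and $\log M$ are convex.
\end{proof}

\subsection{Pairs}
A \textsl{pair} at $\xi$ consists of two roots whose distance is less than their distance $\varrho$ to the other roots. A pair is \textsl{inner} if it lies in $D$; then $\varrho=r$. Otherwise it is \textsl{outer}, and then $k=3$. Let $c$ be the root of $\partial_zF$ near the pair, and set
$$V=F(c),\qquad Q=\tfrac12\partial_z^2F(c),\qquad \Phi=\|Q\|\varrho^2 .$$
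The ratio $\|V\|/\Phi<1$ is the square of the relative distance between the two roots. Writing $F$ as a product of linear factors gives
\begin{equation}\label{pairs}
A=\|Q\|/\varrho,\qquad M\le\|Q\|,\quad\text{with equality exactly for inner pairs.}
\end{equation}
Let $q$ be the slope of $Q$. Then $\varrho$ has slope $q-a$, and
\begin{equation}\label{Phi}
\Phi\text{ has slope }3q-2a .
\end{equation}
For an outer pair $\|Q\|=\varrho^3$ and $A=\varrho^2$, so $q=3$ is equivalent to $a=2$.

\begin{lemma}\label{integral}
If $2<q<4$, then $q=3$.
\end{lemma}

\begin{proof}
If the monodromy of the annulus preserves the pair, then $Q$ is single valued and $q$ is an integer. Otherwise it exchanges two pairs, whose distance has a half-integral slope $s$. If $k=4$, then $q-2s$ is the slope of the distance to the fifth root, which is an integer. If $k=5$, then $q=3s\notin(2,4)$.
\end{proof}

An inner pair reduces to a double root of $F_0$. For an outer pair we use instead the model given by the smallest disc containing all the roots, in which the reduction is $(z-c_1)^2(z-c_2)^3\in\cF$. In either case the pair determines an irreducible \textsl{double curve} $G$, of degree $1$ or $2$ over the $y$-line. We write $Q$ also for its reduction, a function on $G$. Let $\widetilde G$ be the normalized double cover of $G$ defined by $\sqrt Q$, and put $\eta=dy/\sqrt Q$.

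Each branch of $G$ gives a pair on the adjacent edge. The \textsl{order of the branch} is the order of $Q$. The form $\eta$ is holomorphic at a branch over a finite point if the order is less than $2$, and at a branch over $\infty$ if the order is less than $4$; these conditions are also necessary.

\section{Necks and the weight filtration}

\subsection{Tubes}
Let $G$ be a double curve, and let $\gamma$ be a loop in $\widetilde G$ which avoids the finitely many special points. The \textsl{tube} over $\gamma$ is the torus in $X_t$ lying over $\{y\in\gamma,\ |z-c(y)|=\varepsilon\}$, where $\varepsilon$ is small and fixed in the model. In the model, the period of $\omega$ over the tube tends to $2\pi i\int_\gamma\eta$.

There is a second kind of tube. Let $\xi$ lie on an edge which has no inner pair. After translating $z$ by the mean of the roots,
\begin{equation}\label{edgeform}
F_0=y^e\prod_{i=1}^k(z-\lambda_iy^s),\qquad \lambda_i\text{ distinct},\qquad \mu=e+(k-2)s .
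\end{equation}
On a cover $y=u^N$, the surface is approximately the product of an annulus and the curve $E\colon w^2=F_0(1,z)$. A \textsl{tube} is the product of the circle $|u|=1$ and a loop in $E$. If $\mu=2$, the period of $\omega$ tends to a nonzero constant times the period of the holomorphic form $dz/w$ on $E$.

\begin{lemma}\label{tubes}
{\rm(i)} The class of every tube lies in $W_1$.

\smallskip\noindent
{\rm(ii)} If $W_0=0$, no pair on an edge has $q=2$ or $q=4$. Equivalently, no branch has order $2$ or $4$.
\end{lemma}

\begin{proof}
A tube $\tau$ has square zero and misses some canonical curve. So its Hodge norm is a constant multiple of the norm of the functional $\psi\mapsto\int_\tau\psi$ on $H^{2,0}(X_t)$. The tube is the core of a product of two annuli, of moduli $m_1,m_2$, which maps to $X_t$ with bounded multiplicity. Expanding $\psi$ in a Laurent series there gives
$$\Big|\int_\tau\psi\Big|^2\le \frac{\text{const}}{m_1m_2}\int_{X_t}|\psi|^2 .$$
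One of the moduli can be taken comparable to $|\log t|$. For the first kind of tube use $t^\delta<|z-c|<\varepsilon$, and for the second use the annulus of the edge. Now (H1) gives (i).

For (ii), take the tube around the pair over a circle in the annulus of the edge. Both moduli are now comparable to $|\log t|$, so its class lies in $W_0$. But if $q=2$, then $\omega$ is asymptotic to a multiple of $d\log y\wedge d\log(z-c)$ and has a nonzero period. If $q=4$, the same holds for $y\omega$.
\end{proof}

\subsection{Necks}

\begin{definition}
Fix a point $\xi$ and a direction at $\xi$, and put that direction at $y=\infty$. A \textsl{vertical neck facing} this direction is a double curve at $\xi$ for which $\eta$ is holomorphic. A \textsl{horizontal neck facing} it is a point $\xi$ on an edge which runs in this direction, has $\mu=2$, and has no inner pair.
\end{definition}

The pair of a vertical neck is inner, since for an outer pair $\widetilde G$ is rational. The cover $\widetilde G\to\Pee^1$ has at least three branch points, so there are only finitely many vertical necks.

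\begin{lemma}\label{span}
Suppose that there are two necks facing each other, or a vertical neck for which $y\eta$ is also holomorphic. Then the degeneration has type $\lozenge_{0,2}$, and the tubes of these necks span $W_1\otimes\mathbb Q$.
\end{lemma}

\begin{proof}
Since $\operatorname{rank}W_1\le4$, with equality only in type $\lozenge_{0,2}$, it is enough to find four independent tubes. In the second case they exist because $\eta$ and $y\eta$ are independent holomorphic forms on a component of $\widetilde G$.

In the first case, put the necks at the discs $\|y\|\le\rho_1$ and $\|y\|\le\rho_2$, with $\rho_1<\rho_2$. Choose two tubes of the first neck whose limiting periods for $\omega$ are independent over $\mathbb R$. Do the same for the second neck and $y\omega$. After scaling its rows and columns, the real $4\times4$ period matrix has the block form
$$\begin{pmatrix}\Pi_1&O(1)\\ o(1)&\Pi_2\end{pmatrix},$$
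where $\Pi_1,\Pi_2$ have invertible limits. The block $o(1)$ comes from the ratio of the two scales of $y$. So the matrix is invertible for small $t$.
\end{proof}

\begin{remark}\label{move}
Let these tubes lie over the compact set $\Theta$ of the $(y,z)$-plane, and fix a small $t$. The forms $F'\in\cF$ with $|F'-F_t|<|F_t|$ on $\Theta$ are a convex open set. Its smooth members form a connected family in which the tubes persist. So we may compute $\Lambda=W_1^\perp/W_1$ on any I-surface $w^2=F'$ of this kind. In particular, we may add to $F$ a form whose norm on the disc $D$ of each neck is less than $\|F\|_D$.

A configuration of spheres which misses the tubes and some canonical curve gives roots of $\Lambda$. Matching spheres stay close to a pair, whereas tubes keep their distance from all the roots. So the spheres of Lemma~\ref{spheres} miss the tubes, provided that the tubes avoid the small neighborhoods of pinch and ramification points used in \S\ref{conic}.
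\end{remark}

\begin{lemma}\label{exist}
In type $\lozenge_{0,2}$, ahead of every edge with $\mu<4$ there is a neck facing that edge.
\end{lemma}

\begin{proof}
For a complex polynomial $f(z)$ of degree $3$, $4$ or $5$ with distinct roots, define $M$ as above, using the ordinary absolute value. Cutting the plane into dyadic annuli about the roots shows that $\int d^2z/|f|$ is at least a constant times $M^{-1}$. It is at most a constant times $M^{-1}(1+\log\Delta)$, where $\Delta$ is the largest ratio of two distances between roots. Since $\omega$ is square integrable on $X_t$, the lower bound shows that $M$ vanishes to order less than $2$ at each point of $\Pee^1(\K)$.

Reverse the edge, so that $\mu>2$, and consider the function $\text{radius}(\xi)/\sqrt{M(\xi)}$ on the part of the tree behind it. This function increases as we move back along the edge, and it tends to $0$ at the points of $\K$. So it has a maximum at some point $\xi$ behind the edge.

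If it is constant on an edge adjacent to $\xi$, then $\mu=2$ there. By Lemma~\ref{tubes}(ii) that edge has no inner pair, so it carries a horizontal neck.

Otherwise $M$ has order less than $2$ in every finite direction at $\xi$, and order less than $4$ at $\infty$. Suppose that $F_0$ has no multiple root. By the upper bound above, $dy\wedge dz/w$ is square integrable on $w^2=F_0$, so this surface has $p_g>0$. It is birational to a component of a semistable model, which contradicts (H2). Hence there is a double curve at $\xi$. By \eqref{pairs}, the order of each branch is at most the order of $M$. So $\eta$ is holomorphic.
\end{proof}

\begin{lemma}\label{horizontal}
If a horizontal neck has $a<2$, the part of $X_t$ behind it carries a root system $E_7$. If $a=2$ and $k\ge4$, it carries $D_9$.
\end{lemma}

\begin{proof}
Here $s=2-a\geq0$ and $e\le2$. By Lemma~\ref{center} there is a model in which $F_0$ is a polynomial. In it, the mean of the roots of $F_0$ has no pole at $0$, since otherwise $F_0(y,0)$ would have one. So we may assume that $F_0$ is given by \eqref{edgeform}.

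If $a<2$, then $s>0$ and $e\le1$. Thus $w^2=F_0$ has an isolated weighted homogeneous singularity whose degree $2+2s$ is the sum of the weights. It is a simple elliptic double point, $\widetilde E_7$ or $\widetilde E_8$ \cite{Sa}, and its Milnor lattice contains $E_7$.

If $a=2$, then $s=0$ and $e=2$, so $k=4$. The model can be taken in $\cF$, with $F_0=y^2P(z)$, and Lemma~\ref{ruling} applies.
\end{proof}

\section{Analysis of the various necks}

In this section the degeneration has type $\lozenge_{0,2}$. We prove:

\begin{theorem}\label{upper}
The lattice $\Lambda$ is large.
\end{theorem}

\subsection{Two necks on one conic bundle}

\begin{proposition}\label{join}
The lattice $\Lambda$ is large in each of the following cases.
\begin{enumerate}
\item[\rm(i)] There is a vertical neck for which $y\eta$ is holomorphic.
\item[\rm(ii)] Two vertical necks face each other, and a pair with $q=3$ persists along the path from one double curve to the other.
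\end{enumerate}
\end{proposition}

\begin{proof}
We add to $F$ a form $C(x,y)$ of degree $10$. This leaves $c$ and $Q$ unchanged and replaces $V$ by $V+C$.

(i) Take $C$ general with $\|V\|<\|C\|<\Phi$ at the neck. The conic bundle then has $10\deg G$ singular fibers. If $\widetilde G$ is connected we get $D_{10}$. If not, then $G$ has positive genus, so $\deg G=2$ and we get $A_{19}$.

(ii) Put the necks $\xi_1,\xi_2$ on the axis from $0$ to $\infty$. Along the path $\log\Phi$ has slope $9-2a$. By Lemma~\ref{convex} it is concave, and its average slope $\kappa$ lies in $[1,9]$. Let $n=\lfloor\kappa\rfloor$. Choose $C$ with $n$ zeros in general directions at $\xi_1$ and $9-n$ zeros in general directions at $\xi_2$. Place the tenth zero so that $\log\|C\|$ also has average slope $\kappa$.

Scale $C$ so that $\|V\|<\|C\|<\Phi$ at both ends. Since $\log\|C\|$ is convex, $\|C\|<\Phi$ on the whole path. So the tubes and the pair persist for $F+C$. We obtain a conic bundle over a connected base, with at least $9$ singular fibers. If one of the two covers $\widetilde G$ is connected, we get $D_9$. Otherwise both double curves have degree $2$, and we get $A_{17}$.
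\end{proof}

\subsection{Double curves}
We record three computations for the double curve $G$ of an inner pair at $\xi$. ``Outgoing'' refers to the edge which leaves $\xi$ toward $\infty$. If the outgoing slope $a$ is at most $2$, then $F_0$ may be taken to be a polynomial, by Lemmas~\ref{convex} and \ref{center}.

\smallskip
\noindent\textbf{(A)} \emph{Suppose that $\deg G=1$ and that $a\le2$ on the outgoing edge.} Write $F_0=(pz+b)^2H$, with $p$ and $b$ coprime. Then $Q=p^2H|_G$ is a polynomial in $y$: either $\deg_zH\le2$, or $k=5$ and $p$ is constant.

Suppose also that the outgoing slope $q$ is $3$ and that $p$ is not constant. If $k=4$, the leading coefficient $F_{(4)}$ has degree $2$. The inequality $\|F_{(4)}\|\varrho^2\le\|Q\|$ is an equality at $\xi$, so $\varrho$ has slope at most $1/2$ and $a\ge5/2$. This is impossible, so $k=3$. The leading coefficient then has degree $a\le 2$. Hence it is $p^2$ with $p$ linear, and $Q$ vanishes at the zero of $p$.

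\smallskip
\noindent\textbf{(B)} \emph{Suppose that $\deg G=2$ and $k=4$.} Then $F_0=G^2H$, where $H$ is a form in $(x,y)$, and $Q=H\cdot\operatorname{disc}G$ is a sextic form in $(x,y)$. On the outgoing edge $\|Q\|=\|F_{(4)}\|\varrho^2$. So if $q=3$, then $a=(3+\deg F_{(4)})/2$. If moreover $a\le2$, a polynomial translation of $z$ gives
$$F_0=(z^2-g(y))^2H(y),\qquad \deg H\le1,\qquad \deg gH=3 .$$

\smallskip
\noindent\textbf{(C)} \emph{Suppose that $\deg G=2$ and $k=5$.} Then $F_0=(z^2-g)^2(z-h)$, where $g$ and $h$ are forms of degrees $4$ and $2$ and $g$ is not a square. Here $Q=4g(\pm\sqrt g-h)$. Orders $2$ and $4$ are excluded by Lemma~\ref{tubes}. So a branch of order at least $2$ can lie only over a point of one of two kinds.
\begin{enumerate}
\item[(C1)] A triple zero of one of the quartics $g$ and $g-h^2$, at which the other is nonzero. The branch has order $3$, and $A$ has order $3/2$ or $0$ respectively.
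\item[(C2)] A common multiple zero of the two quartics. If $g$ has a double zero, the two branches have orders $(3,3)$ or $(3,5)$, and $g-h^2$ vanishes to order $2$ or $4$ respectively. If $g$ has a triple zero, the branch has order $9/2$.
\end{enumerate}

\smallskip
From now on \emph{we assume that $\Lambda$ is not large}, and we seek a contradiction. At a vertical neck, $y\eta$ has a pole by Proposition~\ref{join}(i). By Lemmas~\ref{integral} and \ref{tubes}, some branch therefore has $q=3$ on the outgoing edge, and $\mu\le3$ there. So by Lemma~\ref{exist} every neck, vertical or horizontal, is faced by another.

\begin{lemma}\label{types}
A vertical neck with $a\le2$ on the outgoing edge is of one of the following types.
\begin{enumerate}
\item[\rm(N1)] $G$ is the graph of a polynomial and has three pinch points.
\item[\rm(N2)] $F_0=(z^2-g)^2$, where $g$ is a cubic with distinct roots, and $a=3/2$.
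\item[\rm(N3)] $G$ is a smooth conic $z^2=g(y)$ with two pinch points, and both branches at infinity have $q=3$. On the outgoing edge $a=2$ and $k\ge4$.
\item[\rm(N4)] $\xi\in S$, $k=3$, and $F_0=(yz+b)^2(z+h)$ with $b(0)\neq0$. There are two pinch points.
\end{enumerate}
\end{lemma}

\begin{proof}
All branches over finite points have order less than $2$. In cases (A) and (B), $Q$ is therefore a cubic with simple zeros. Case (A) gives (N1) if $p$ is constant and (N4) otherwise. Case (B) gives (N2) or (N3). In case (C), the point $\infty$ is not of kind (C1), because $a\le2$. Since $\eta$ is holomorphic, the orders there are $(3,3)$. This gives (N3).
\end{proof}

\subsection{Following a pair}

\begin{lemma}\label{step}
Let a pair with $q=3$ arrive at a point $\xi$ along an edge with $a\le2$, from the direction $y=0$. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] It ceases to be a pair at $\xi$.
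\item[\rm(b)] Its double curve is a vertical neck facing $y=0$.
\item[\rm(c)] It is inner at $\xi$, and a branch of its double curve leaves in another direction with $q<4$ and $a>2$.
\item[\rm(d)] It continues in another direction, say $\infty$, with $q=3$ and $a\le2$. Over $\Cee^*$ its double curve is smooth, unramified, and has no poles or pinch points. Either $\deg G=1$ or $F_0=(z^2-y^3)^2$.
\item[\rm(e)] We are in case {\rm(C2)} with orders $(3,5)$ at $y=0$. On the incoming edge the given pair is outer, and there is a second pair, which is inner and has $q=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. If the pair is outer at $\xi$, then $Q=(c_1-c_2)^3$, and the quadratic form $c_1-c_2$ has a simple zero at $0$. Its other zero gives (d). So let the pair be inner, and suppose that (b) fails, so that $y\eta$ has a pole.

If $\deg G=1$, or in case (B), the pole lies over a point other than $0$, which we move to $\infty$. The order there is an integer, at least $2$, and hence at least $3$. If the outgoing slope $a$ exceeds $2$ we have (c). Otherwise $Q$ is a polynomial of degree at most $3$ with a triple zero at $0$, so it is a multiple of $y^3$. By (A) there is no pole over $\Cee^*$. In case (B), $g$ is not a square, so we may take $g=y^3$ and $H=1$. This is (d).

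In case (C), suppose first that $0$ is of kind (C1). One of the two quartics has a triple zero at $0$, so there is no point of kind (C2). The pole then lies over another point of kind (C1), where the outgoing slope $a$ is $5/2$ or $4$. This is (c). If $0$ has orders $(3,3)$, the other zeros of $g$ are simple and $g-h^2$ has only two more zeros, so $y\eta$ has no pole. The remaining case is $(3,5)$. There $z=h$ is tangent to the second branch, so the second pair and the fifth root form the disc $D$ on the incoming edge. This is (e).
\end{proof}

Start at a vertical neck along a branch with $q=3$, and continue for as long as (d) holds. We call the resulting path a \textsl{chain}. If $a>2$ on the first edge, we say that the chain has length zero and ends in (c). Chains are finite, because $M$ has order at least $3$ ahead of them but order less than $2$ at the points of $\Pee^1(\K)$. By Proposition~\ref{join}(ii), no chain ends in (b).

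\begin{lemma}\label{exit}
The chains of a neck of type {\rm(N1)}, {\rm(N2)} or {\rm(N3)} cannot all end in {\rm(a)}.
\end{lemma}

\begin{proof}
Suppose that they do. The affine curve $G$, together with the annuli of the chains, is the base of a conic bundle. By (d), its only pinch and ramification points are those on $G$. On the last edge of a chain, $\|V\|/\Phi$ increases to $1$. By \eqref{Phi}, the slope of $V$ there is strictly greater than $9-2a\ge5$.

In type (N1), $V$ therefore has winding number at least $6$ on the boundary, and there are three pinch points. Lemma~\ref{spheres} gives $D_9$. In type (N3) there are two boundary circles, and we get $D_{12}$. In type (N2), the two pairs are exchanged by monodromy all along the chain, and $a=3/2$ throughout. So $V$ has slope greater than $6$ on a double cover of the annulus. Its winding number is at least $13$, and we get $A_{12}$.

A neck facing the given one lies outside the disc $\xi$, so its tubes avoid the special points of $G$. By Lemma~\ref{span} and Remark~\ref{move}, $\Lambda$ is large.
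\end{proof}

\begin{lemma}\label{small}
An edge with $a<2$ and $\mu>2$ has $\mu=3$, and it lies on the chain of a vertical neck behind it. No chain ends in {\rm(c)}.
\end{lemma}

\begin{proof}
We first derive a contradiction from a chain which ends in (c), assuming the first assertion for the reverse $\mathbf e'$ of the edge along which it leaves. By \eqref{pairs}, $\mathbf e'$ has $a<2$ and $\mu\ge q>2$. So $\mu=3$, and our pair has $q=3$ on $\mathbf e'$ by Lemma~\ref{integral}. A second chain runs along $\mathbf e'$, also with $q=3$. Both pairs are inner, since $a\neq2$.

We claim that the two pairs are equal or are exchanged by monodromy. If not, then $s=3-a>1$ is an integer. Also $\|Q\|=r^2R$, where $R$ is the diameter of the set of all five roots. The slope of $R$ is nonnegative, since $F$ is monic with polynomial coefficients. So $q\ge4$, which is false. Hence the two chains join to form a path as in Proposition~\ref{join}(ii), a contradiction.

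Now let $\mathbf e$ have $a<2$ and $\mu>2$. We argue by induction on the number of vertical necks behind $\mathbf e$. By Lemma~\ref{exist}, some neck behind $\mathbf e$ faces it. This neck has $a<2$, so by Lemma~\ref{horizontal} it is vertical, of type (N1) or (N2). If its chain runs along $\mathbf e$, the pair is inner there and $\mu=3$, as required.

Otherwise the chain ends behind $\mathbf e$. Indeed, an edge behind $\mathbf e$ which leads away from $\mathbf e$ has $a>2$, so a chain cannot turn onto it. The ending is not (a), by Lemma~\ref{exit}. It is not (e), because the incoming edge in (e) has $a=2$. So it is (c), and there are fewer vertical necks behind $\mathbf e'$ than behind $\mathbf e$. Induction and the argument above give a contradiction. This proves the first assertion, and the second follows.
\end{proof}

\begin{corollary}\label{remaining}
Every neck is one of the following:
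\begin{enumerate}
\item[\rm(1)] a horizontal neck with $a=2$ and $k=3$;
\item[\rm(2)] a neck of type {\rm(N4)};
\item[\rm(3)] a neck of type {\rm(N1)} whose chain ends in {\rm(e)}.
\end{enumerate}
In each case $k=3$ on $S$, and in the first two cases the neck lies on $S$.
\end{corollary}

\begin{proof}
If a horizontal neck has $a>2$, the reversed edge has $a<2$ and $\mu=4$, contrary to Lemma~\ref{small}. So Lemma~\ref{horizontal} leaves only (1). A vertical neck has $a\le2$ by Lemma~\ref{small}. If it is not of type (N4), one of its chains ends in (e). The last edge of that chain has $a=2$ and $k=3$. This is impossible in type (N2), where $a=3/2$ throughout. It is impossible in type (N3), by Lemma~\ref{convex}(ii).
\end{proof}

\subsection{Exclusion of case (3)}
Let a chain of a neck of type (N1) end in (e) at $v'$. Let $v$ be the last earlier point of the chain at which the pair is inner. Between $v$ and $v'$ the pair is outer, so $a=2$ and $k=3$ there. At $v$ and $v'$ we have $k=5$. Hence $S$ is the open segment from $v$ to $v'$. The double curve has degree $1$ at $v$ and degree $2$ at $v'$.

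At $v$ we have $F_0=(z-c)^2H$, where $H$ is a monic cubic with polynomial coefficients and is not a cube. On the first edge of $S$, the roots of $H$ form the disc $D$. So $s\ge0$ there. Also $s<1$, because the pair becomes outer and $\varrho$ has slope $1$. Thus $2\le\mu<3$ on the first edge. Since $\mu=5$ on the last edge, Lemma~\ref{center}(ii) gives $2\le\mu\le5$ on $S$.

By Lemma~\ref{exist}, there is a neck ahead of the first edge which faces it. If it were as in case (3), its chain would enter $S$ at $v'$, along a double curve of degree $1$. There is no such curve at $v'$. So this neck lies on $S$.

Now follow the second pair of (e) backward from $v'$. It remains inner for as long as it persists, and it has $q=\mu\in\{3,5\}$ by Lemma~\ref{tubes}(ii). So it ceases to be a pair at some point $v''\in S$. At each point between $v''$ and $v'$ we have $F_0=y^2(z-c)^2(z-c')$. Here $c$ has no pole on $\Cee^*$. The function $Q$ has at most two zeros on $\Cee^*$, and they are simple by Lemma~\ref{tubes}(ii). Thus the only special points that we meet are pinch points. At $v'$, the double curve is smooth and has no pinch points away from its node.

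We therefore have a conic bundle over a connected base. The base consists of the original neck, its chain, the double curve at $v'$, and the second pair from $v'$ back to $v''$. Let $\sigma$ and $\sigma'$ be the slopes of $V$ for the two pairs just before $v'$. Let $\sigma''$ be the slope for the second pair just after $v''$. On the double curve at $v'$, the reduction of $V$ is a rational section of a line bundle of degree $20$. By Lemma~\ref{spheres}(ii), the number of singular fibers is at least
$$(\sigma+3)+(20-\sigma-\sigma')+(\sigma'-\sigma'')=23-\sigma''.$$
Just after $v''$ the ratio $\|V\|/\Phi$ decreases from $1$. So $\sigma''<3\mu-4\le11$, by \eqref{Phi}. We obtain a root system $D_{13}$. The tubes of the original neck and of the neck on $S$ can be chosen away from all the special points. Hence $\Lambda$ is large, a contradiction.

\subsection{End of the proof of Theorem~\ref{upper}}
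There are edges with $\mu=0$, so Lemma~\ref{exist} gives two necks $\xi_1,\xi_2$ facing each other. Both lie on $S$. Put the relevant part of $S$ on the axis from $0$ to $\infty$, and take the common center of Lemma~\ref{center}(ii) to be $z=0$.

Suppose first that one of the necks, say $\xi_1$, has type (N4), and use the model at $\xi_1$. The slope $s$ equals $1$ just after $\xi_1$. By convexity, $r\ge\|y\|\ge1$ at $\xi_2$, where $\|F\|_D=\|y\|^2r^3$. By Remark~\ref{move} we may add
$$P=\varepsilon(z^3+y^5+\gamma)$$
to $F$, where $\gamma\in\Cee$ is general and $\|V\|<\|\varepsilon\|<1$ at $\xi_1$. The new critical value is asymptotic to $P|_G$. On $G$ we have $z=-b/y$. This has a simple pole at $0$, and at most a simple pole at $\infty$ because $s=1$. So $P|_G$ has poles of orders $3$ and $5$, and has $8$ zeros. With the two pinch points, Lemma~\ref{spheres} gives $D_{10}$, a contradiction.

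So both necks are horizontal, and we may move them to general points of their edges. The reduction of $F$ at $\xi_1$ involves only the monomials $x^{8-2j}y^2z^j$ with $j\le3$, and it is $y^2$ times a cubic in $z$ with distinct roots. Symmetrically, the reduction at $\xi_2$ involves only the monomials $x^2y^{8-2j}z^j$. By Remark~\ref{move}, we may delete all other monomials from $F$.

Fix $t$, and add $\varepsilon y^2z^4$ with $\varepsilon$ very small. The result is $y^2H$, where $H(1,0,z)$ is a quartic with distinct roots. After rescaling $y$, Lemma~\ref{ruling} applies to a sufficiently small smoothing. It gives a root system $D_9$ supported near $y=0$, away from the tubes. This last contradiction proves Theorem~\ref{upper}. \qed

\section{The nine lattices}

It remains to realize the large lattices. The root systems $E_8^3$ and $D_{10}E_7^2$ occur by \cite[\S5]{FG}. For each of the others we write down a form $F$. It is understood that we finally add $t^{N}(x^{10}+y^{10}+z^5)$ with $N\gg0$, which makes $X_t$ smooth. In each case Lemma~\ref{span} shows that the type is $\lozenge_{0,2}$. We then exhibit enough roots to recognize $\Lambda$ in Niemeier's list. The central fibers $G^2H$ of the first three examples are of the kind studied in \cite{CFPR}.

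\subsection{One neck}
In these examples both $\eta$ and $y\eta$ are holomorphic.

\subsubsection{$D_{16}E_8$}
Let $F=z^2\big((z-x^2)^3+xy^5\big)+tC$, where $C(x,y)$ is general. The curve $\widetilde G$ has genus $2$, and the zeros of $C$ give $D_{10}$. The central fiber has an $E_8$ singularity away from $G$. The only Niemeier root system which contains both $D_{10}$ and $E_8$ is $D_{16}E_8$.

\subsubsection{$D_{24}$}
Let $F=(z^2-g)^2z+tC$, where $g(x,y)$ is a general quartic. Then $\widetilde G$ is the plane quartic $u^4=g$, and $\eta$ is a multiple of $dy/u^3$. There are $20$ singular fibers, so $R(\Lambda)$ contains $D_{20}$ and must be $D_{24}$.

\subsubsection{$A_{24}$}
Let $F=(xz^2-g)^2+tP$, where $g(x,y)$ is a general quintic and $P\in\cF$ is general. Then $G$ has genus $2$, and $P$ has $25$ zeros on $G$. This gives $A_{24}$.

\subsection{A vertical and a horizontal neck}
In these examples there is an elliptic vertical neck at the unit disc, facing $y=0$. It is faced by a horizontal neck at $\|y\|=\|t\|$.

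\subsubsection{$A_{17}E_7$}
Let $F=(xz^2-y^3g)^2+tP$. Here $g(x,y)$ is a general quadratic form, and $P$ is general among forms of multiplicity $4$ at $y=z=0$. On the cuspidal curve $G$, the form $P$ vanishes to order $8$ at the cusp. It has $17$ other zeros, which give $A_{16}$. The horizontal neck has $F_0=z^4+y^4$ and $a=1$, so it gives $E_7$ by Lemma~\ref{horizontal}. Only $A_{17}E_7$ contains both.

\subsubsection{$A_{15}D_9$}
Let $F=y^2\big((z^2-g)^2+tP\big)$. Here $g(x,y)$ is a general quartic divisible by $y$, and $P$ is a general form of degree $8$. The $16$ zeros of $P$ on $G$ give $A_{15}$. The horizontal neck has $F_0=y^2(z^4+1)$, and gives an orthogonal $D_9$. Only $A_{15}D_9$ contains $A_{15}+D_9$.

\subsubsection{$D_{12}^2$}
With $g$ as in the last example, let
$$F=z\big(y^2z(z^2-g)+ty^2B+t^nP\big),\qquad n\gg0,$$
where $B(x,y)$ is a general sextic and $P$ is a general form of degree $8$. The horizontal neck has $F_0=y^2(z^4+z)$ and gives $D_9$. Along the double curve $z=0$ we have $V\sim t^2y^2B^2/4g$. Its six double zeros give a $D_{12}$ orthogonal to the $D_9$. So $R(\Lambda)$ is $D_{12}^2$ or $D_{24}$.

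Before the final smoothing, the two factors of $F$ meet in eight nodes, all away from the tubes. Let $\delta_1,\dots,\delta_8$ be the exceptional curves. The pullback of $z=0$ is linearly equivalent to $2K$, and it equals $\sum\delta_i$ plus twice a curve. Hence $\sum\delta_i\in2\Lambda$. Six of the $\delta_i$ come from the double zeros of $V$, and are the roots $e_1\pm e_2,\dots,e_{11}\pm e_{12}$ of $D_{12}$.

If $R(\Lambda)$ were $D_{24}$, the vector $\sum\delta_i$ would have between $8$ and $16$ odd coordinates. But twice a vector of that Niemeier lattice has either $0$ or $24$ odd coordinates. So $R(\Lambda)=D_{12}^2$.

\subsection{Two vertical necks: $A_{12}^2$}
Put $z'=z-xy$ and $G=xz^2-yz'^2$. The substitution $\tau(x,y,z)=(y,-x,z')$ exchanges $z$ and $z'$. It preserves the form
$$F^\circ=x^2z^4+y^2z'^4+2z^2z'^2(z+z')=G^2+4z^3z'^2 .$$
For a general $\gamma\in\Cee$, let
$$F=F^\circ+P+\tau P,\qquad P=-2t^6x^5G+(t^{12}+\gamma t^{13})x^{10}.$$
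Substituting $x=1$, $y=t^2Y$, $z=t^3Z$ gives
$$t^{-12}F=\big(Z^2-Y(Y-tZ)^2-1\big)^2+t\,(4Z^3Y^2+\gamma)+O(t^2).$$
So the curve $Z^2=Y^3+1$ is a vertical neck facing $\infty$. The function $4Z^3Y^2+\gamma$ has $13$ zeros on it, which give $A_{12}$. Since $\tau F=F$, there is a second such neck at $\|y\|=\|t\|^{-2}$. It faces the first and gives an orthogonal $A_{12}$. Hence $R(\Lambda)=A_{12}^2$. This completes the proof of Theorem A. \qed

\begin{corollary}\label{fourteen}
Up to isometries of $L$, exactly fourteen weight filtrations arise from degenerations of I-surfaces. Nine have type $\lozenge_{0,2}$, and there is one of each of the five other types.
\end{corollary}

\begin{proof}
We can write $L$ as the orthogonal sum of $W_1^\perp/W_1$ and some hyperbolic planes, compatibly with the flag $W_0\subseteq W_1$. So the filtration is determined by the two ranks and by $W_1^\perp/W_1$. If $\operatorname{rank}W_1\le3$, this even unimodular lattice is indefinite and is determined by its signature. All six types occur by \cite{CFPR}. Now apply Theorem A.
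\end{proof}

\section{The Torelli problem}

\subsection{Proof of Theorem B}
The hypersurface has three $E_8$ singularities and is otherwise smooth, so $X_\lambda$ is an I-surface. The singular canonical curves of its canonical model lie over the four zeros of $xy(x-y)(x-\lambda y)$. Hence $X_\lambda$ determines their cross ratio, and so determines $\lambda$ up to finitely many choices.

The family is equisingular, so the $X_\lambda$ form a smooth family. Let $T\subseteq L$ be the orthogonal complement of the $24$ exceptional curves. It has rank $8$. The automorphism $z\mapsto\zeta z$, where $\zeta=e^{2\pi i/5}$, preserves $T$. It multiplies both $\omega$ and $y\omega$ by $\zeta$, so $H^{2,0}$ lies in the eigenspace $T_\zeta$ of $T\otimes\Cee$.

The four eigenspaces for the primitive fifth roots of unity are Galois conjugate. They therefore have the same dimension, which is at most $2$. Hence $H^{2,0}=T_\zeta$. This subspace is flat, so the period map is constant along the family. \qed

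\subsection{Some remaining problems}
\begin{enumerate}
\item The canonical class of $X_\lambda$ is not ample. We do not know whether the period map is injective on I-surfaces with ample canonical class.
\item Theorem A determines the cusps which the period map reaches, but not the nilpotent orbits over them. Describing these is what remains of the properness step of \cite{FG} in type $\lozenge_{0,2}$.
\item The nine lattices are the Niemeier lattices of Coxeter number at least $13$, with the single exception of $D_8^3$. A purely Hodge-theoretic explanation of this list would be of interest.
\end{enumerate}

\end{document}
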